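\documentclass{amsart}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Carr-Penrose Model]{On selection and coarsening in the diffusive Carr-Penrose Model: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives short proofs of the two main theorems of Conlon, Dabkowski and Wu on the Carr-Penrose model with diffusion. The selection principle for the inviscid model is obtained by integrating one identity. The logarithmic rate of convergence comes with it, under weaker hypotheses and with the best constant. The upper bound on the coarsening rate of the diffusive model, also with the best constant, is obtained from Pr\'ekopa's theorem and an explicit barrier.
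\end{abstract}

\maketitle

\section{Introduction.}
In \cite{cdw} Conlon, Dabkowski and Wu added diffusion to the Carr-Penrose (CP) model \cite{cp}, which is a simplified form of the Lifshitz-Slyozov-Wagner (LSW) model of coarsening \cite{ls,w}. For a fixed $\ve>0$, their equations for the density $c(x,t)\ge0$ are
\begin{gather}
\frac{\pa c}{\pa t}=\frac{\pa}{\pa x}\left\{\left[1-\frac{x}{\La(t)}\right]c\right\}+\frac{\ve}{2}\frac{\pa^2c}{\pa x^2},\quad x,t>0, \label{A1}\\
c(0,t)=0,\qquad \int_0^\infty xc(x,t)\,dx=1. \label{B1}
\end{gather}
Integration of (\ref{A1}) against $x$ and against $1$ gives
\begin{equation}\label{C1}
\frac1{\La(t)}=\int_0^\infty c(x,t)\,dx,\qquad \La'(t)=\frac{\ve}{2}\La(t)^2\,\frac{\pa c(0,t)}{\pa x}\ \ge\ 0 .
\end{equation}
Thus $\La(t)c(\cdot,t)$ is the probability density of a random variable $X_t$ with mean $\langle X_t\rangle=\La(t)$. For the initial variable we use the notation
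\[
x_\infty=\|X_0\|_\infty,\qquad \mu(x)=E[X_0-x\mid X_0>x],\quad 0\le x<x_\infty .
\]

Without diffusion there is, for each $\beta>0$, a self-similar solution with $\La'\equiv\beta$, and the behavior of the data at the end of its support decides which of them is approached \cite{cp}. Diffusion is expected to select $\beta=1$, for which $X_t$ is exponential. Asymptotic arguments of this kind for the LSW model are given in \cite{meer,rz,vel}, and Smereka \cite{smereka} proved selection for a discrete CP model.

The selection principle of \cite{cdw} concerns a semi-classical approximation to (\ref{A1}), (\ref{B1}). The function $v(x,t)=1/E[X_t-x\mid X_t>x]$ satisfies a viscous Burgers equation. Deleting its second order term gives the {\it inviscid} CP model
\begin{gather}
\frac{\pa v}{\pa t}+\left[\frac{x}{\La(t)}-1+\ve v\right]\frac{\pa v}{\pa x}+\frac{v}{\La(t)}=0,\quad x,t>0, \label{D1}\\
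v(0,t)=1/\La(t), \label{E1}
\end{gather}
with initial data $v_0=1/\mu$. In this model $X_t$, $t>0$, is recovered from $v$ by
\begin{equation}\label{F1}
P(X_t>x)=\La(t)v(x,t)\exp\left[-\int_0^xv(x',t)\,dx'\right],
\end{equation}
and again $\langle X_t\rangle=\La(t)$. As in \cite{cdw}, we take $v_0$ non-decreasing and solve (\ref{D1}) by characteristics. In \S2 we prove:

\begin{theorem}
Let $X_0\ge0$ satisfy $\ve<\langle X_0\rangle$ and $x_\infty<\infty$, and let $\mu$ be non-increasing. Then the inviscid CP model has a unique global solution, and $\lim_{t\ra\infty}\langle X_t\rangle/t=1$. For every $C>1/2$ there exists $T>1$ such that
\begin{equation}\label{G1}
1-\frac{C}{\log t}\ \le\ \frac{d}{dt}\langle X_t\rangle\ \le\ 1
\end{equation}
for almost every $t\ge T$. If $\mu(x)$ is $C^1$ for $x$ close to $x_\infty$, then $T$ can be chosen so that (\ref{G1}) holds for every $t\ge T$.
\end{theorem}

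This contains Theorem 1.1 of \cite{cdw}. There (\ref{G1}) is proved for an unspecified $C$, assuming that $\mu$ is both $C^1$ and convex near $x_\infty$ and that $\liminf_{x\ra x_\infty}v_0'(x)>0$. The proof shows that certain conditions on the tail of $v$ persist under the evolution, and then iterates over successive time scales. This is done once for the limit and again for the rate.

We keep from \cite{cdw} the solution by characteristics, but need no tail conditions and no iteration. Ole\u{\i}nik's one-sided estimate for Burgers' equation \cite{ol}, which is elementary in the absence of shocks, gives $1-\La'\le1/Q$ for an explicit function $Q(t)$. The new step is to integrate the equation for the foot of the characteristic through $(0,t)$. Because the foot stays in $[0,x_\infty)$, this yields $Q(t)\ge(2-o(1))\log t$.

In \S3 we turn to the full diffusive model:

\begin{theorem}
Let $X_t$ correspond to a solution of (\ref{A1}), (\ref{B1}) with non-negative integrable initial data. Then $\lim_{t\ra\infty}\langle X_t\rangle=\infty$. If $\mu$ is non-increasing on $[0,x_\infty)$, where $x_\infty\le\infty$, then for every $C>1$ there exists $T>0$ such that
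\begin{equation}\label{H1}
0\ \le\ \frac{d}{dt}\langle X_t\rangle\ \le\ C\quad\text{for } t\ge T .
\end{equation}
\end{theorem}

Theorem 1.2 of \cite{cdw} is this statement with an unspecified $C$. Its first assertion already has a short proof there, which we follow. We also take from \cite{cdw} the idea of basing (\ref{H1}) on log-concavity of the twice integrated density. The two long parts of the proof in \cite{cdw} are replaced as follows.

First, log-concavity is propagated in \cite{cdw} by Korevaar's method \cite{kor}, which requires approximation by data with Gaussian tails and precise asymptotics as $x\ra\infty$. We use the time splitting argument of Brascamp and Lieb \cite{bl}. It applies because removing the mass in $x<0$ merely replaces the twice integrated density there by its tangent line at $0$. Second, the flux at $x=0$ is estimated in \cite{cdw} through a Brownian bridge analysis of the Dirichlet Green's function. We note instead that $c/(\int_x^\infty c)^2$ is a subsolution of a drift-diffusion equation, and compare it with an exponential barrier.

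The closest later work is that of Conlon and Dabkowski \cite{cd}, who proved selection, and $\La'(t)\ra1$, for (\ref{A1}), (\ref{B1}) with compactly supported data. Their proof rests on the further Green's function estimates of \cite{cdg}. We neither use nor reprove their theorem. It shows that Theorem 1.2 is false for $C<1$.

\section{Selection in the Inviscid CP Model-Proof of Theorem 1.1}
Given a positive continuous function $\La$ on $[0,\infty)$, define
\begin{equation}\label{A2}
m(t)=\exp\left[\int_0^t\frac{ds}{\La(s)}\right],\qquad M(t)=\int_0^t\frac{ds}{m(s)},\qquad S(t)=\ve\int_0^t\frac{ds}{m(s)^2}.
\end{equation}
The substitution $v=V(y,S)/m$, $y=x/m+M$, turns (\ref{D1}) into Burgers' equation $V_S+VV_y=0$. Its characteristics $y=z+Sv_0(z)$ do not cross, since $v_0$ is non-decreasing. Hence
\begin{equation}\label{B2}
v(x,t)=\frac{v_0(z)}{m(t)},\quad\text{where }\ z+S(t)v_0(z)=\frac{x}{m(t)}+M(t),\quad 0\le z<x_\infty .
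\end{equation}
Following \cite[\S3]{cdw}, a solution of the inviscid model is a pair $(\La,v)$ satisfying (\ref{B2}) and (\ref{E1}). Let $z(t)$ be the root $z$ in (\ref{B2}) for $x=0$, and put
\[
p(t)=v_0(z(t)),\qquad Q(t)=S(t)p(t)^2 .
\]
Then (\ref{B2}) at $x=0$ and the constraint (\ref{E1}) read
\begin{equation}\label{C2}
z+Sp=M,\qquad \La=m/p .
\end{equation}

The function $x+\mu(x)=E[X_0\mid X_0>x]$ is non-decreasing and at most $x_\infty$. The hypotheses of Theorem 1.1 therefore give
\begin{equation}\label{D2}
-1\le\frac{\mu(x_2)-\mu(x_1)}{x_2-x_1}\le0,\qquad 0<\mu(x)\le x_\infty-x,\qquad \mu(0)\ge\langle X_0\rangle>\ve .
\end{equation}
In particular $v_0$ is locally Lipschitz on $[0,x_\infty)$ and tends to $\infty$ at $x_\infty$.

\begin{lem}
The inviscid model has a unique global solution. The functions $z,p,\La$ are locally Lipschitz and non-decreasing, and for almost every $t>0$,
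\begin{gather}
pz'+Spp'=\frac1\La\left(1-\frac\ve\La\right), \label{E2}\\
0\ \le\ 1-\La'\ \le\ \frac{1-\ve/\La}{1+Q}. \label{F2}
\end{gather}
\end{lem}

\begin{proof}
Set $v_0(z)=1/\mu(z)=v_0(0)$ for $z<0$. On the open set $\Omega=\{(M,S): S\ne0\text{ or }M<x_\infty\}$ the equation $z+|S|v_0(z)=M$ has exactly one root $Z(M,S)<x_\infty$. As $v_0$ is non-decreasing,
\begin{equation}\label{G2}
|Z(M_2,S_2)-Z(M_1,S_1)|\le|M_2-M_1|+v_0(Z(M_1,S_1))\,|S_2-S_1| ,
\end{equation}
so $Z$ is locally Lipschitz. Apart from the requirement $z(t)\ge0$, which we check below, equations (\ref{A2}), (\ref{C2}) are equivalent to
\[
m'=v_0(Z(M,S)),\quad M'=1/m,\quad S'=\ve/m^2,\qquad (m,M,S)(0)=(1,0,0),
\]
with $\La=m/m'$. By Picard's theorem this system has a unique maximal solution in $(0,\infty)\times\Omega$. All three components increase, and for $t>0$ we have $M\le t$, $S\le\ve t$ and $m'\le\max\{v_0(0),M/S\}$. The solution is therefore global, and $z,p,\La$ are locally Lipschitz.

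Consider a time at which $z$ and $p$ are differentiable. Differentiating $z+Sp=M$ gives $z'+Sp'=1/m-\ve p/m^2$, and multiplication by $p$ yields (\ref{E2}). Since $1/p=\mu(z)$, it follows from (\ref{D2}) that $p'=kp^2z'$ for some $k=k(t)\in[0,1]$. Hence (\ref{E2}) and $\La=m/p$, $m'=p$ give
\begin{equation}\label{H2}
\La pz'=\frac{1-\ve/\La}{1+kQ},\qquad 1-\La'=\frac{\La p'}{p}=\left(1-\frac\ve\La\right)\frac{k}{1+kQ}.
\end{equation}
Now $0\le k/(1+kQ)\le1/(1+Q)\le1$. Thus $\La'\ge0$ almost everywhere, so $\La\ge\La(0)=\mu(0)>\ve$. With this, (\ref{H2}) implies (\ref{F2}) and $z',p'\ge0$. In particular $z(t)\ge z(0)=0$.

Finally, for $t>0$ the function $x\mapsto1/v(x,t)=m\,\mu(Z(x/m+M,S))$ is $1$-Lipschitz by (\ref{D2}), (\ref{G2}). So $v_x\le v^2$, and the right side of (\ref{F1}) is non-increasing in $x$. It equals $1$ at $x=0$ and has integral $\La(t)$, so it does define a random variable with mean $\La(t)$.
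\end{proof}

Forms of the identities (\ref{H2}) appear in the proof of Lemma 3.2 of \cite{cdw}, where they serve to prove monotonicity. Here we integrate (\ref{E2}).

\begin{proof}[Proof of Theorem 1.1]
By (\ref{F2}) we have $\ve/\La\le\La'\le1$, whence $\sqrt{2\ve t}\le\La(t)\le\La(0)+t$. The right side of (\ref{E2}) is therefore at least $(1-o(1))/t$ as $t\ra\infty$. Since $z,p,S$ are non-decreasing and $0\le z<x_\infty$,
\begin{equation}\label{I2}
x_\infty\,p(t)+\frac{Q(t)}{2}\ \ge\ \int_0^t(pz'+Spp')\,ds\ \ge\ (1-o(1))\log t .
\end{equation}
For $t\ge1$ we have $p(t)\le\sqrt{Q(t)/S(1)}$. So (\ref{I2}) forces $Q\ra\infty$, its first term is $o(Q)$, and
\begin{equation}\label{J2}
Q(t)\ \ge\ (2-o(1))\log t .
\end{equation}
Together (\ref{F2}) and (\ref{J2}) give (\ref{G1}) for almost every large $t$. Integration gives $\La(t)/t\ra1$.

Suppose now that $\mu$ is $C^1$ near $x_\infty$. From $m'=p\ge p(0)$ we get $m\ge1+p(0)t$, and so $S\le\ve/p(0)$. Hence $p\ra\infty$ by (\ref{J2}), which means $z(t)\ra x_\infty$. The implicit function theorem, applied to $z+Sv_0(z)=M$, now shows that $z,p,\La$ are $C^1$ for large $t$. By continuity (\ref{G1}) holds for all large $t$.
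\end{proof}

\begin{rem}
The lower bound in (\ref{G1}) cannot hold for all large $t$ with $C<1/2$, whatever the data. If it did, then $p'/p=(1-\La')/\La$ and $\La\sim t$ would give $\log p\le(C+o(1))\log\log t$. But $S$ is bounded, so (\ref{J2}) gives $\log p\ge\frac12\log\log t-O(1)$.
\end{rem}

\begin{rem}
The profile converges at the same rate. Subtracting the first equation of (\ref{C2}) from the equation for $z$ in (\ref{B2}) gives $1\le\La v(\La y,t)\le1+y/Q$ for $y\ge0$. By (\ref{F1}),
\[
e^{-y-y^2/(2Q)}\ \le\ P\big(X_t>y\langle X_t\rangle\big)\ \le\ (1+y/Q)e^{-y}.
\]
Hence $P(X_t>y\langle X_t\rangle)=e^{-y}+O(1/\log t)$, uniformly in $y\ge0$.
\end{rem}

\section{Coarsening Rate of the Diffusive CP Model-Proof of Theorem 1.2}
As in \cite{cdw}, we consider a given global solution of (\ref{A1}), (\ref{B1}). That is, $\La$ is positive and continuous, and $c$ is obtained from its initial data by the Dirichlet Green's function of the linear equation (\ref{A1}). We use two standard facts about this linear problem. The first is regularity \cite[Chapter IV]{lsu}: $c$ is a classical solution for $x,t>0$, and $c,c_x$ are continuous for $x\ge0$, $t>0$. The second is that $\La(0)c(\cdot,t)$ is the density of the diffusion $dY=(Y/\La-1)\,dt+\sqrt\ve\,dW$, started from $X_0$ and killed at $0$.

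With $m,M,S$ as in (\ref{A2}), this diffusion is $Y=m\xi$, where
\[
\xi(t)=X_0-M(t)+B(S(t))
\]
and $B$ is a Brownian motion independent of $X_0$. Thus for measurable $\psi\ge0$,
\begin{equation}\label{A3}
\int_0^\infty\psi(x)c(x,t)\,dx=\frac1{\La(0)}\,E\Big[\psi\big(m(t)\xi(t)\big);\ \min_{[0,t]}\xi>0\Big].
\end{equation}
The first lemma is a quantitative form of the argument for Lemma 7.1 of \cite{cdw}.

\begin{lem}
For $t>0$ one has $4\La(t)^2\ge\La(0)\sqrt{2\pi\ve t}$. In particular $\La(t)\ra\infty$.
\end{lem}

\begin{proof}
Given $X_0$, the variable $m(t)\xi(t)$ is Gaussian with variance $m(t)^2S(t)\ge\ve t$. So (\ref{A3}) gives $c(x,t)\le1/(\La(0)\sqrt{2\pi\ve t})$. By Markov's inequality,
\[
\frac12\le P\big(X_t\le2\La(t)\big)=\La(t)\int_0^{2\La(t)}c(x,t)\,dx\le\frac{2\La(t)^2}{\La(0)\sqrt{2\pi\ve t}}. \qedhere
\]
\end{proof}

For $x\ge0$ define
\[
w(x,t)=\int_x^\infty c(y,t)\,dy,\qquad h(x,t)=\int_x^\infty w(y,t)\,dy=\int_0^\infty(y-x)_+\,c(y,t)\,dy .
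\]
We shall use Pr\'ekopa's theorem \cite{pr}: if $\Phi:\R^2\ra[0,\infty)$ is log-concave, then so is $x\mapsto\int_\R\Phi(x,u)\,du$. Log-concave functions are allowed to vanish.

\begin{lem}
If $\mu$ is non-increasing, then $h(\cdot,t)$ is log-concave for every $t>0$.
\end{lem}

\begin{proof}
For $f\ge0$ with $\int_\R(1+|y|)f(y)\,dy<\infty$ put $H_f(x)=\int_\R(y-x)_+f(y)\,dy$. This is a $C^1$ function on $\R$ of at most linear growth. Let $\chi$ be the indicator function of $(0,\infty)$. We make two observations.

(a) {\it If $H_f$ is log-concave on $\R$ and $\gamma$ is a Gaussian density, then $H_{f*\gamma}$ is log-concave on $\R$.} Indeed $H_{f*\gamma}(x)=\int_\R H_f(x-u)\gamma(u)\,du$, and Pr\'ekopa's theorem applies.

(b) {\it If $H_f$ is log-concave on $[0,\infty)$ and $H_f(0)>0$, then $H_{\chi f}$ is log-concave on $\R$.} Indeed $H_{\chi f}$ equals $H_f$ on $[0,\infty)$, and it is positive and affine on $(-\infty,0]$. Its logarithm is thus concave on each side of $0$ and differentiable at $0$.

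The density $f_0$ of $X_0$ satisfies the hypothesis of (b), because $(\log H_{f_0})'=-1/\mu$ on $[0,x_\infty)$ and $H_{f_0}(x)=0$ for $x\ge x_\infty$. Fix $t>0$, and let $A_n$ be the event that $\xi(jt/2^n)>0$ for $j=0,1,\dots,2^n$. The increments of $\xi$ are Gaussian, and independent of each other and of $X_0$. So the density of $\xi(t)$ on $A_n$ is obtained from $f_0$ by alternately multiplying by $\chi$ and convolving with a Gaussian. Each convolution produces a strictly positive function, so (a) and (b) apply at every step. Hence $x\mapsto E[(\xi(t)-x)_+;A_n]$ is log-concave.

By continuity of paths, the $A_n$ decrease to an event lying between $\{\min_{[0,t]}\xi>0\}$ and $\{\min_{[0,t]}\xi\ge0\}$. These two events differ by a null set, since $\min_{[0,t]}\xi$ is the sum of $X_0$ and an independent variable, and so has a density. By (\ref{A3}) and dominated convergence,
\[
h(x,t)=\frac{m(t)}{\La(0)}\lim_{n\ra\infty}E\big[(\xi(t)-x/m(t))_+;\ A_n\big].
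\]
A pointwise limit of log-concave functions is log-concave.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
In view of (\ref{C1}) and Lemma 3.1, only the upper bound in (\ref{H1}) remains. We have $h(0,t)=1$ and $w\le w(0,t)=1/\La$, so $h\ge1-x/\La$. Hence $h$ and $w$ are positive for $0\le x<\La(t)$, and in this region we set
\[
g=\frac{c}{w^2}=\frac{\pa}{\pa x}\,\frac1w .
\]
Lemma 3.2 gives $hh_{xx}\le h_x^2$, that is $ch\le w^2$. From this and (\ref{B1}), (\ref{C1}) we obtain
\begin{equation}\label{B3}
0\le g\le\frac1{1-x/\La},\qquad g(0,t)=0,\qquad \La'(t)=\frac\ve2\,g_x(0,t).
\end{equation}

Integrating (\ref{A1}) over $[0,x]$ and using (\ref{C1}), we find $w_t+(x/\La-1)w_x=\frac\ve2w_{xx}$. Therefore $F=1/w$ satisfies
\[
F_t+\left(\frac x\La-1\right)F_x-\frac\ve2F_{xx}=-\ve wg^2 .
\]
We differentiate in $x$, using $F_x=g$ and $w_x=-w^2g$. The result is
\begin{equation}\label{C3}
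\mathcal Lg=\left(\ve w^2g^2-\frac1\La\right)g,\qquad
\mathcal L=\frac\pa{\pa t}+\left(\frac x\La-1+2\ve wg\right)\frac\pa{\pa x}-\frac\ve2\frac{\pa^2}{\pa x^2}.
\end{equation}
We regard $\mathcal L$ as a linear operator. Its drift coefficient is continuous and at least $-1$.

Fix $\theta>1$ with $\theta^2<C$, put $\phi(x)=1-e^{-2\theta x/\ve}$, and choose $R$ with $\theta\phi(R)>1$. By Lemma 3.1 and (\ref{B3}) there is $T_0>0$ such that on the strip $0\le x\le R$, $t\ge T_0$,
\[
\La>\max\{R,\ve\theta^2\},\qquad g\le\theta\phi(R).
\]
There $\ve w^2g^2\le\ve\theta^2/\La^2\le1/\La$, so $\mathcal Lg\le0$ by (\ref{C3}). Since $-\frac\ve2\phi''=\theta\phi'$, we also have $\mathcal L\phi\ge(\theta-1)\phi'\ge\kappa$ on the strip, where $\kappa=(\theta-1)\phi'(R)>0$. As $\phi\le1$, the function
\[
\bar g(x,t)=\left[\theta+Ke^{-\kappa(t-T_0)}\right]\phi(x)
\]
satisfies $\mathcal L\bar g\ge0$ for every $K\ge0$.

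We have $g\le\bar g$ at $x=0$ and at $x=R$. The function $g(\cdot,T_0)$ is $C^1$ on $[0,R]$ and vanishes at $0$, while $\phi(x)\ge x\phi(R)/R$. So we may fix $K$ such that $g\le\bar g$ at $t=T_0$ as well. The weak maximum principle \cite{pw}, applied on each rectangle $[0,R]\times[T_0,T_1]$, gives $g\le\bar g$ on the whole strip. Both functions vanish at $x=0$, so (\ref{B3}) yields
\[
\La'(t)\ \le\ \frac\ve2\,\bar g_x(0,t)\ =\ \theta^2+\theta Ke^{-\kappa(t-T_0)},\qquad t\ge T_0 .
\]
The right side is less than $C$ for all large $t$.
\end{proof}

\end{document}
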